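\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bn{\mathbf n}
\newcommand\bbU{\mathbb U}
\newcommand\bbF{\mathbb F}
\newcommand\bbR{\mathbb R}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cU{\mathcal U}
\newcommand\po{\operatorname{po}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\nd{\|\delta\|}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
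\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Unlabelled trees with given vertex degrees]
{The number of unlabelled trees with given vertex degrees, and their large fringe trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies trees with given vertex degrees when isomorphic trees are identified. Plane trees and labelled trees with given degrees are counted by product formulas, but unlabelled trees are not.

We prove an asymptotic formula for the number of unlabelled trees, rooted or free, with given vertex degrees. The only assumption is that the number of branch vertices tends to infinity. The sizes of the degrees, the number of different degrees and the proportion of vertices with one child are all unrestricted.

As an application, we obtain Poisson and normal limits for the number of copies of a growing fringe tree in a uniformly random unlabelled tree with given degrees. The main tool is a local limit theorem for a random vector whose dimension may be of the same order as the number of summands.
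\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Berzunza Ojeda, Holmgren and Janson \cite{BHJ1,BHJ2} studied the fringe trees of a uniformly random plane tree with a given degree statistic $\bn=(n(i))_{i\ge0}$, where $n(i)$ is the number of vertices with $i$ children. They proved normal limits for the number of copies of a fixed tree, and Poisson and normal limits for a growing tree. Their moment calculations rest on the classical fact that there are exactly $(\sum_in(i)-1)!/\prod_in(i)!$ such plane trees. A similar formula holds for labelled trees. Here we consider trees with neither labels nor an ordering, so that each isomorphism class is counted once. For these trees the counting formula itself is missing. Our main purpose is to find it asymptotically, for arbitrary degrees.

The problem of counting non-isomorphic trees by their degrees goes back to Cayley's work on chemical isomers \cite{Cayley}. P\'olya \cite{Polya} and Otter \cite{Otter} found the asymptotic number of trees of a given size, and Harary and Prins \cite{HP} gave a functional equation for the number of trees with given degrees. For the number of vertices of a fixed degree in a random unlabelled tree, see Robinson and Schwenk \cite{RS} and Drmota and Gittenberger \cite{DG}. Multivariate singularity analysis, as in \cite{DG} and \cite{Drmota}, applies when a fixed finite set of degrees is prescribed, each with a positive limiting proportion. We know of no earlier asymptotic formula that covers unbounded degrees in general, or a growing number of different degrees.

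The results are arranged as follows. In Section \ref{S:rooted} we count rooted trees. Let $b$ be the number of vertices with at least two children. Theorem \ref{T:main} says that, whenever $b\to\infty$, the number of unlabelled rooted trees with degree statistic $\bn$ is
\begin{equation*}
(1+o(1))\,\frac{u\prod_{i\ge1}x_i^{-n(i)}}{\sqrt{\bar z^{\mathsf T}\Sigma^{-1}\bar z\,\det\Sigma}}
\prod_{i\ge1:\,n(i)>0}\frac{n(i)^{n(i)+1/2}e^{-n(i)}}{n(i)!}.
\end{equation*}
Here $(x,u)$ is the saddle point of P\'olya's equation in the direction $\bar z$ given by $\bn$, and $\Sigma$ is a multiple of the Hessian there; see Section \ref{SS:saddle}. The same formula thus covers bounded degrees, heavy-tailed degrees, trees in which all branch vertices have different degrees, and trees dominated by paths hanging from a few vertices, where the problem becomes one of counting integer partitions.

Section \ref{S:free} treats free (unrooted) trees, again assuming only $b\to\infty$. Theorem \ref{T:free} gives their asymptotic number, and shows that the random rooted and free trees are asymptotically equivalent in total variation. For trees of a given size, such an equivalence was proved by Stufler \cite{Stufler}.

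In Section \ref{S:fringe} we return to fringe trees. Theorem \ref{T:fringe} is the unlabelled counterpart of the Poisson and normal limit theorem of \cite{BHJ2} for a growing tree. For the corresponding questions for conditioned Galton--Watson trees, see Cai and Devroye \cite{CD} and Kortchemski and Vetter \cite{KV}. Appendix \ref{A:LLT} contains the local limit theorem on which the results rest.

We finally compare the method with earlier ones. The decomposition of a tree along the fixed points of a random automorphism is well known; see \cite{Joyal,PS,GJW,Stufler}. Counting by a Gaussian approximation at a maximum entropy point is also familiar; see e.g.\ Barvinok and Hartigan \cite{BH}. In Section \ref{S:fringe} we follow \cite{BHJ2} in using factorial moments and the Gao--Wormald theorem \cite{GW}. The difficulty in the present problem is that there is one constraint for each degree, so the event on which we condition may have probability $e^{-\Theta(b)}$, and most constraints need not be Gaussian. The new step is to impose the constraints one at a time, from the rarest degree to the most common. We show that each constraint then differs from a pure Poisson constraint by an amount proportional to the frequency of its degree, and these amounts are summable.

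\section{Some background and notation}

\subsection{Some general notation}

We consider sequences indexed by $\kappa$, and usually omit this index. Limits are taken as $\kappa\to\infty$, and inequalities are claimed for large $\kappa$. The letters $C$ and $c$ denote positive constants that do not depend on $\kappa$ and may change from line to line. We write $(a)_r$ for the falling factorial, and $(q;q)_d:=\prod_{j=1}^d(1-q^j)$. For a measure $\mu$, the integral of $f$ over $\cE$ is $\mu(f;\cE)$. For a vector $v$, its restriction to a set $I$ of coordinates is $v_I$.

A variable $G$ is \emph{geometric with ratio $q$} if $\P(G\ge l)=q^l$ for $l\ge0$. Let $\po(\lambda;k):=e^{-\lambda}\lambda^k/k!$, which is $0$ for $k<0$, and let
\begin{equation}
R(k):=\po(k;k)=\max_\lambda\po(\lambda;k).
\end{equation}
Thus $R(k)\sim(2\pi k)^{-1/2}$, and $R(k)\ge e^{-1}k^{-1/2}$ for $k\ge1$.

We use Burnside's lemma in the following form. Let a finite group act on a finite set, and let $\gamma$ be a uniformly random group element. If $\Phi(v,\gamma)$ is invariant under the action on $v$ together with conjugation of $\gamma$, then
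\begin{equation}\label{burnside}
\E\sum_{v:\,\gamma v=v}\Phi(v,\gamma)=\sum_{v}\E[\Phi(v,\gamma)\mid\gamma v=v],
\end{equation}
where the last sum contains one $v$ from each orbit.

\subsection{Unlabelled trees with given vertex degrees}

Let $\bbU$ be the set of isomorphism classes of finite rooted trees. The \emph{degree} of a vertex is its number of children, and $n_T(i)$ is the number of vertices of degree $i$ in $T$. A vertex is \emph{unary} if its degree is 1, and a \emph{branch vertex} if its degree is at least 2. A \emph{path} is a tree without branch vertices; this includes the single vertex. Let $\bbU'$ be the set of trees that are not paths.

A \emph{degree statistic} is a finitely supported sequence $\bn=(n(i))_{i\ge0}$ of nonnegative integers with $\sum_i(i-1)n(i)=-1$. It is determined by $(n(i))_{i\ge1}$. Let $\bbU_\bn$ be the set of trees in $\bbU$ with degree statistic $\bn$, and let $\cU_\bn$ be a uniformly random element of $\bbU_\bn$. Put
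\begin{equation}
\cD:=\{i\ge1:n(i)>0\},\qquad I:=\cD\setminus\{1\},\qquad b:=\sum_{i\in I}n(i).
\end{equation}
We always assume $b\ge1$.

\begin{remark}
If we forget the ordering in the random plane tree of \cite{BHJ1,BHJ2}, we get each $T\in\bbU_\bn$ with probability proportional to $1/|\operatorname{Aut}T|$. That random tree is therefore different from $\cU_\bn$.
\end{remark}

\subsection{The saddle point}\label{SS:saddle}

Let $x=(x_i)_{i\ge1}$, with $x_i>0$ for $i\in\cD$, $x_i=0$ otherwise, and $x_1<1$. Write
\begin{equation}
x^T:=\prod_{i\ge1}x_i^{n_T(i)},\qquad x^\bn:=\prod_{i\in\cD}x_i^{n(i)},\qquad q:=x_1,\qquad L:=\frac1{1-q}.
\end{equation}
Let $A(x):=\sum_{T\in\bbU}x^T$; the paths contribute $L$ to this sum. Let $x^j:=(x_i^j)_i$, and let $H_i(a_1,\dots,a_i):=[s^i]\exp(\sum_ja_js^j/j)$ be the cycle index of the symmetric group. The generating function of the multisets of $i$ trees is
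\begin{equation}\label{phi}
\phi_i:=H_i\bigl(A(x),A(x^2),\dots,A(x^i)\bigr)=[s^i]\prod_{T\in\bbU}(1-sx^T)^{-1}.
\end{equation}
When $A(x)<\infty$, the sequence $\phi_i$ is log-concave, being a convolution of geometric sequences. It is nondecreasing because of the factor $(1-s)^{-1}$. For $u>0$, define
\begin{equation}\label{Psi}
\Psi(x,u):=\frac Lu\sum_{i\in I}x_iH_i\bigl(u+L,A(x^2),\dots,A(x^i)\bigr).
\end{equation}
P\'olya's equation $A(x)=1+\sum_ix_i\phi_i$ then reads $\Psi(x,A(x)-L)=1$.

We regard $\Psi$ as a function of $\log u$ and $(\log x_i)_{i\in\cD}$, and index these coordinates by $\{*\}\cup\cD$. The gradient $\nabla\Psi$ and the Hessian $\nabla^2\Psi$ refer to these coordinates. Let $\bar z_*:=0$, and $\bar z_i:=n(i)$ for $i\in\cD$.

\begin{lemma}\label{L:saddle}
The function $x^\bn$ has a unique maximum point $(x,u)$ on the set $\{\Psi\le1\}$. At this point $u=A(x)-L$, $\Psi=1$, $\nabla^2\Psi$ is positive definite, and $m\nabla\Psi=\bar z$ for some $m>0$.
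\end{lemma}

\begin{proof}
If $\Psi(x,u)\le1$, then $A(x)\le u+L$, by induction on the largest number of branch vertices between the root and a leaf. Conversely, let $A(x)<\infty$ and $u=A(x)-L$. Then $\Psi(x,u)=1$, and $\phi_i\ge\phi_2\ge(u+L)^2/2$ gives
\begin{equation}\label{crude}
x_i\le\frac{2u}{L(u+L)^2}\le\min\Bigl(\frac1{2L^2},\frac2u\Bigr),\qquad i\in I.
\end{equation}
The set is nonempty, since $A(x)<\infty$ for small $x$. Along a maximizing sequence, the $x_i$ with $i\in\cD$ are bounded below, so $L$ and $u$ are bounded. Fatou's lemma yields a maximum point.

All $x_i<1$, so every $\tilde x$ near $x$ satisfies $\tilde x^j\le x$ for $j\ge2$. Hence $\Psi$ is finite and smooth near each point of the set. It is a series with nonnegative coefficients, which contains the monomials $x_i$ and $x_i/u$ for $i\in I$, and also $x_1x_i$ if $1\in\cD$. It is therefore strictly convex in our coordinates, with positive definite Hessian. This gives uniqueness, and $m$ is the Lagrange multiplier.
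\end{proof}

From now on, $x$, $u$ and $m$ are given by Lemma \ref{L:saddle}, and
\begin{equation}
\Sigma:=m\nabla^2\Psi(x,u),\qquad\beta:=u/L.
\end{equation}
Since $\partial H_i/\partial a_1=H_{i-1}$, the equations $\Psi=1$ and $\partial\Psi/\partial u=0$ give
\begin{equation}\label{crit}
L\sum_{i\in I}x_i\phi_i=u,\qquad L\sum_{i\in I}x_i\phi_{i-1}=1.
\end{equation}

\subsection{Automorphisms and types}\label{SS:types}

Let $T\in\bbU'$, and let $\gamma$ be a uniformly random automorphism of $T$. The branch vertices fixed by $\gamma$ form the \emph{skeleton}. The \emph{stalk} of such a vertex $v$ is the maximal chain of unary ancestors ending at the parent of $v$. The \emph{type} of $v$ is $\alpha=(i,\ell,k,\varphi,\nu,\delta)$, where $i$ is the degree of $v$ and $\ell$ is the number of vertices in its stalk. The other entries describe the subtrees rooted at the children of $v$:
\begin{itemize}
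\item $k$ is the number of non-paths whose root is fixed;
\item $\varphi$ is the multiset of paths whose root is fixed;
\item $\nu$ is the multiset of paths whose root is moved;
\item $\delta$, the \emph{decoration}, is the multiset of non-paths whose root is moved.
\end{itemize}
Let $F(\alpha):=k+\#\varphi$ be the number of fixed children. For $j\ge1$, let $\delta_j$ be the number of vertices of degree $j$ in $\delta$. Let $z_j(\alpha)$ be the number of vertices of degree $j$ among $v$, its stalk, $\varphi$, $\nu$ and $\delta$, and put $z_*(\alpha):=k-1$.

Let $\varrho_l$ be the probability that a random permutation of $l$ objects has no fixed point, so that $\sum_l\varrho_ls^l=e^{-s}/(1-s)$. If $\delta(S)$ denotes the multiplicity of $S$ in $\delta$, define
\begin{equation}
w(\delta):=\prod_S\varrho_{\delta(S)},\qquad w(\alpha):=\frac{w(\nu)w(\delta)}{k!\prod_S\varphi(S)!}.
\end{equation}
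We ignore types of weight 0. Since $\varrho_1=0$, we never have $\delta_j=1$.

Take formal variables $s_\alpha$, and let $\mathsf G:=\sum_{T\in\bbU'}\E\prod_vs_{\alpha(v)}$, with the product over the skeleton. At the first branch vertex, $\gamma$ permutes $l$ isomorphic subtrees uniformly. It fixes exactly $k$ of them with probability $\varrho_{l-k}/k!$, and acts on these by independent uniform automorphisms. Hence $\mathsf G=\sum_\alpha s_\alpha w(\alpha)\mathsf G^{k}$. This is the equation for weighted plane trees, so the cycle lemma \cite[\S6.1--6.2]{Pitman} gives, for $h\ge1$ and $M=\sum_\alpha M_\alpha$,
\begin{equation}\label{cycle}
\Bigl[\prod_\alpha s_\alpha^{M_\alpha}\Bigr]\mathsf G^h
=h\,(M-1)!\prod_\alpha\frac{w(\alpha)^{M_\alpha}}{M_\alpha!}\,\mathbf 1\Bigl\{\sum_\alpha M_\alpha z_*(\alpha)=-h\Bigr\}.
\end{equation}

Define $\mu(\alpha):=w(\alpha)u^{k-1}\prod_jx_j^{z_j(\alpha)}$. Summing over $\alpha$ gives the series \eqref{Psi}. Thus $\mu$ is a probability measure, with
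\begin{equation}\label{moments}
m\mu(z)=\bar z,\qquad m\mu(zz^{\mathsf T})=\Sigma.
\end{equation}
For a finite multiset $\Pi$ of types, called \emph{points}, let $M:=\#\Pi$, $Z:=\sum_\Pi z$ and $F_\Pi:=\sum_\Pi F$. Under $\P_\tau$, where $\tau\in\bbR$, let $\Pi$ be a Poisson process with intensity $me^\tau\mu$.

Let $\bn'$ be a degree statistic with at least one branch vertex and with positive degrees only in $\cD$. Put $z'_*:=-1$ and $z'_j:=n'(j)$ for $j\in\cD$. Under $\P_{\bn'}$, let $\Pi$ be the multiset of types of $\cU_{\bn'}$ with a random automorphism. Since $\int e^{-me^\tau}(me^\tau)^M\dd\tau=(M-1)!$, it follows from \eqref{cycle} that, for every event $\cE$ determined by $\Pi$,
\begin{equation}\label{poisson}
|\bbU_{\bn'}|\,\P_{\bn'}(\cE)=u\,x^{-\bn'}\int_{-\infty}^\infty\P_\tau(\cE,\,Z=z')\dd\tau.
\end{equation}

\section{The number of rooted trees with given degrees}\label{S:rooted}

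Our main result is the following.

\begin{theorem}\label{T:main}
Let $\bn=\bn_\kappa$ be any degree statistics such that $b\to\infty$. Then
\begin{equation}\label{main}
|\bbU_\bn|\sim\frac{u\,x^{-\bn}}{\sqrt{\bar z^{\mathsf T}\Sigma^{-1}\bar z\,\det\Sigma}}
\prod_{i\in\cD}\frac{n(i)^{n(i)+1/2}e^{-n(i)}}{n(i)!}.
\end{equation}
\end{theorem}

Equivalently, the relative error in \eqref{main} is bounded by a function of $b$ alone that tends to 0. We prove a slightly more general statement, which is needed in Section \ref{S:fringe}.

\begin{condition}\label{Cond}
We have $b\to\infty$, and $\bn'$ is a degree statistic with $\Delta_j:=n(j)-n'(j)\ge0$ for $j\ge1$. Either $\bn'=\bn$, or else $n(1)=O(b)$ and $\sum_{j\in\cD}\Delta_j/\sqrt{n(j)}\to0$.
\end{condition}

\begin{theorem}\label{T:shift}
Assume Condition \ref{Cond}. Then $|\bbU_{\bn'}|$ is asymptotic to the right-hand side of \eqref{main} with $x^{-\bn}$ replaced by $x^{-\bn'}$. All parameters are still those defined by $\bn$.
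\end{theorem}

We assume Condition \ref{Cond} in the rest of this section. Note that it implies $\sum_j\Delta_j=o(\sqrt b)$ and $n'(j)\ge n(j)/2$ for $j\ge1$.

\subsection{Estimates for a single type}

Let $r_i:=Lx_i\phi_i/u$ be the $\mu$-probability that the degree is $i$, and let $\mu_i$ be $\mu$ conditioned on this event. Define
\begin{equation}
g_d:=\frac{1-q^d}{1-q},\qquad W:=\sum_{i\in I}n(i)g_i,\qquad \|S\|:=\frac{n_S(1)}L+\sum_{j\in I}g_jn_S(j).
\end{equation}
Thus $c\min(d,L)\le g_d\le\min(d,L)$ for integers $d\ge0$, and $b\le W\le bL$. We extend $\|\cdot\|$ additively, and $x^S$ multiplicatively, to multisets of trees.

\begin{lemma}\label{L:x}
We have $1\le u\le L+1$, and hence $\beta\le2$. Moreover, $x_i\le r_iL^{-3/2}e^{-g_i/4}$ for $i\in I$.
\end{lemma}

\begin{proof}
For $i\ge2$, we have $1\le\phi_i/\phi_{i-1}\le\phi_2/\phi_1\le(u+L+1)/2$. The bounds on $u$ follow from \eqref{crit}. Next, $\phi_i\ge2uL$ gives $x_i\le r_i/(2L^2)$. Counting only multisets of paths gives $\phi_i\ge1/(q;q)_i\ge e^{g_i-1}$, and thus $x_i\le2r_ie^{1-g_i}$. Take the geometric mean of these two bounds, with weights $\frac34$ and $\frac14$.
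\end{proof}

The next lemma shows that a degree of frequency $r_j$ appears in a decoration with probability $O(r_j^2)$.

\begin{lemma}\label{L:dec}
Let $1\le\theta_j\le r_j^{-1/2}L^{1/4}$ for $j\in I$, and put $\tilde w(\delta):=w(\delta)x^\delta e^{\nd/16}\prod_{j\in I}\theta_j^{\delta_j}$. Then
\begin{equation}\label{dec}
\sum_\delta\tilde w(\delta)\le C,\qquad
\sum_{\delta:\,\delta_j>0}\tilde w(\delta)\le C\theta_j^2r_j^2L^{-1/2}\quad(j\in I),\qquad
\sum_{\delta:\,\delta_1>0}\tilde w(\delta)\le Cq^2.
\end{equation}
Under every $\mu_i$, the decoration equals $\delta$ with probability at most $w(\delta)x^\delta$, and it is empty with probability at least $c$.
\end{lemma}

\begin{proof}
Let $\tilde x_j:=\theta_jx_je^{g_j/16}$ for $j\in I$, and $\tilde x_1:=qe^{1/(16L)}$. Then $\tilde w(\delta)=w(\delta)\tilde x^\delta$. We have $\tilde x_1^2\le q$, because $q\le e^{-1/L}$. By Lemma \ref{L:x},
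\begin{equation}
\tilde x_j^2/x_j\le e^{-1/8}\theta_j^2r_jL^{-3/2}\le e^{-1/8},\qquad j\in I.
\end{equation}
Decompose a tree with a marked vertex of degree $j$ along the line from the root to that vertex. By \eqref{crit},
\begin{equation}\label{spine}
\sum_{S:\,n_S(j)>0}(\tilde x^S)^2\le\sum_{h\ge0}\Bigl(L\sum_{l\in I}\tilde x_l^2\phi_{l-1}\Bigr)^hL\tilde x_j^2\phi_j\le CL\tilde x_j^2\phi_j.
\end{equation}
For $j\in I$, this equals $Cur_j\tilde x_j^2/x_j\le C\theta_j^2r_j^2L^{-1/2}\le Cr_j$. Hence $\sum_{S\in\bbU'}(\tilde x^S)^2\le C$.

By \eqref{crude}, $(\tilde x^S)^2\le\frac12$ for $S\in\bbU'$, so $\sum_{l\ge1}\varrho_l(\tilde x^S)^l\le C(\tilde x^S)^2$. Since $\sum_\delta\tilde w(\delta)=\prod_S\sum_l\varrho_l(\tilde x^S)^l$, the first two estimates in \eqref{dec} follow. The third follows from \eqref{spine} if $q\le\frac12$, and from the first otherwise.

Finally, the probability of $\delta$ under $\mu_i$ is proportional to
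\begin{equation*}
w(\delta)x^\delta\,[s^{i-\#\delta}]\,e^{su}\prod_{l\ge0}(1-sq^l)^{-1},
\end{equation*}
and the coefficient here is largest when $\delta=\emptyset$.
\end{proof}

By \eqref{moments}, $n(j)=mr_j+m\mu(\delta_j)$ for $j\in I$. Consequently,
\begin{equation}\label{rj}
mr_j\le n(j)\le mr_j(1+Cr_j),\qquad m\le b\le Cm.
\end{equation}

Let $\xi:=z_1-\delta_1$ be the number of unary vertices outside the decoration. Given $(i,\delta)$, the law of $(k,F,\xi)$ depends only on $d:=i-\#\delta$; we denote it by $\P^d$. The probability of $k$ is proportional to $u^k/(k!\,(q;q)_{d-k})$, so
\begin{equation}\label{ratio}
(l+1)\P^d(k=l+1)=\beta g_{d-l}\P^d(k=l),\qquad0\le l\le d.
\end{equation}
Given $k$, list the lengths of the $d-k$ paths in decreasing order, followed by 0. The successive differences $G_j$ are independent and geometric with ratios $q^j$. The stalk length $\ell$ is independent and geometric with ratio $q$, and
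\begin{equation}\label{xi}
\xi=\ell+\sum_{j=1}^{d-k}jG_j.
\end{equation}

\begin{lemma}\label{L:vertex}
We have $\E^de^{-F}\le e^{-g_d/4}$. For $i\in I$, we have $\mu_i(k)\le\beta g_i$ and $\mu_i(z_1)\le CqLg_i$. For $s\in\{2,4\}$,
\begin{equation}\label{central}
\mu_i\bigl(|k-\E^ik|^s\bigr)\le C(1+\beta g_i)^{s/2},\qquad
\mu_i\bigl(|z_1-\E^i\xi|^s\bigr)\le CL^s\bigl(qg_i+(qg_i)^{s/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Given $k<d$, the number of different path lengths is $1+\#\{j<d-k:G_j>0\}$. This is a sum of independent indicators, with mean $g_{d-k}$. Each length independently contributes a fixed path with probability at least $\frac12$. Hence $\E^d[e^{-F}\mid k]\le e^{-k-g_{d-k}/4}\le e^{-g_d/4}$, and this also holds for $k=d$.

By \eqref{ratio}, $\E^dk\le\beta g_d$. Moreover, $k$ has a log-concave density with respect to the Poisson law with the same mean. The difference of the two laws thus has the sign pattern $-,+,-$, so $k$ is smaller in the convex order. In particular, its even central moments are bounded by those of the Poisson law.

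For $s\in\{1,2,4\}$, we have $\E(jG_j)^s\le CL^sq^j(j/g_j)^s$ and $j/g_j\le C(1+j/L)$. Therefore
\begin{equation}\label{geom}
\E(jG_j)^s\le CqL^s,\qquad\sum_{j\le d}\E(jG_j)^s\le CqL^sg_d.
\end{equation}
Thus $\E^d[\xi\mid k]$ is an increasing function of $d-k$, with increments at most $CqL$. These facts give the stated bounds conditionally on $\delta$, with $\xi$ in place of $z_1$ and with the centrings $\E^dk$ and $\E^d\xi$.

Comparing likelihood ratios shows that both $k$ and $d-k$ are stochastically increasing in $d$. Hence $|\E^dk-\E^ik|\le\#\delta$ and $|\E^d\xi-\E^i\xi|\le CqL\#\delta$. Lemma \ref{L:dec} bounds the moments of $\#\delta\le\nd$, and gives $\mu_i(\delta_1^s)\le Cq^2L^s$. The result follows.
\end{proof}

By \eqref{moments}, Lemmas \ref{L:dec} and \ref{L:vertex}, and Jensen's inequality,
\begin{equation}\label{sizes}
m\le\beta W,\qquad mqL\le n(1)\le CqLW,\qquad m\mu(F)\ge cW.
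\end{equation}
In particular, $L=O(1)$ if $n(1)=O(b)$. We define the scales
\begin{equation}
\sigma_*:=\sqrt{\beta W},\qquad\sigma_1:=L\sqrt{qW},
\end{equation}
except that $\sigma_1:=1$ if $n(1)=0$. Thus $\sigma_*\sigma_1\le CLW$.

\subsection{Imposing the degrees one at a time}\label{SS:Q}

Order $I$ by $\prec$ so that $n(j)$ is nondecreasing. Call a type of degree $i$ \emph{simple} if $\delta_j=0$ for all $j\in I$ with $j\preceq i$. By Lemma \ref{L:dec}, a type of degree $i$ fails to be simple with probability at most $C\sum_{j\preceq i}r_j^2\le Cr_i$.

Let $m_i$ be the $m\mu$-measure of the simple types of degree $i$, and let $\mu_i'$ be $\mu$ conditioned on this set. Thus $\mu_i'\le C\mu_i$. For $j\in I$, put
\begin{equation}
y_j(\alpha):=z_j(\alpha)-\ind{\alpha\text{ is simple of degree }j},\qquad Y_j:=\sum_\Pi y_j.
\end{equation}
Lemma \ref{L:dec} gives, for every fixed $s$,
\begin{equation}\label{yj}
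\mu\bigl(y_j(1+\nd)^s\bigr)\le Cr_j^2,\qquad n(j)-m_j=m\mu(y_j)\le Cn(j)r_j,\qquad m_j\ge cn(j).
\end{equation}

Define a law $Q$ for $\Pi$ as follows. First sample the non-simple points as under $\P_0$. Then, for each $j\in I$ in increasing order $\prec$, add $M_j:=(n'(j)-Y_j)_+$ independent points with law $\mu'_j$. This makes sense, because $Y_j$ depends only on the points sampled earlier. Under $\P_0$, the numbers of simple points of different degrees are independent Poisson variables. Hence, for bounded $\Phi$,
\begin{equation}\label{QXi}
\E_0[\Phi(\Pi);Z_I=z'_I]=R_\bn\E_Q[\Phi(\Pi)\,\Xi],
\end{equation}
where
\begin{equation}
R_\bn:=\prod_{j\in I}R(n(j)),\qquad\Xi:=\prod_{j\in I}\frac{\po(m_j;n'(j)-Y_j)}{R(n(j))}.
\end{equation}
The same identity holds for any other finite intensity, with $m_j$ and $Q$ changed accordingly.

\begin{lemma}\label{L:Q}
We have $\Xi\le C$ and $\E_Q|M_j-m_j|\le\Delta_j+C\sqrt b\,r_j$. Moreover, for every $f\in L^2(\mu)$,
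\begin{equation}\label{Qvar}
\E_Q\Bigl(\sum_\Pi f-m\mu(f)-\sum_{i\in I}(M_i-m_i)\mu_i'(f)\Bigr)^2\le Cm\mu(f^2).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation shows that $\lambda\max_k\po(\lambda;k)$ increases with $\lambda$. Thus $\Xi\le\prod_jn(j)/m_j\le\prod_j(1+Cr_j)\le C$.

The expression in \eqref{Qvar} is a sum of martingale differences, one for each step in the construction of $Q$. The estimate follows since $M_i\le n(i)\le Cm_i$. Taking $f=y_j$ gives
\begin{equation*}
\E_Q|M_j-m_j|\le\Delta_j+C\sqrt b\,r_j+Cr_j^2\sum_{i\prec j}\E_Q|M_i-m_i|.
\end{equation*}
By the discrete Gronwall inequality, the last sum is at most $C\sqrt b$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{L:upper}
There is a constant $c_0>0$ such that, for all real $\tau$,
\begin{align}
\P_\tau(Z_I=z'_I)&\le CR_\bn\,e^{-cb\min(\tau^2,1)-|\tau|},\label{up1}\\
\P_\tau(Z_I=z'_I,\ F_\Pi<c_0W)&\le CR_\bn\,e^{-cW-|\tau|}.\label{up2}
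\end{align}
\end{lemma}

\begin{proof}
On these events $1\le M\le b$. The logarithmic derivative in $\tau$ of either probability therefore lies between $1-me^\tau$ and $b-me^\tau$. It thus suffices to treat $-\log b\le\tau\le\log(2b/m)$.

We first note that, for integers $n\ge1$ and $Y\ge0$,
\begin{equation}\label{poh}
\po(\lambda;n-Y)\le R(n)e^{hY}\qquad\text{if}\quad nh\ge2+\log_+\min(n,n/\lambda).
\end{equation}
For $Y\le n/2$, this follows from $R(l-1)/R(l)\le e^{1/l}$. For $Y>n/2$, it follows from $\po(\lambda;\cdot)\le\min(1,\lambda^{-1/2})$.

Let $f$ be a function of $\delta$, with $f\le1+\nd/64$ and $f(\emptyset)\ge-1$. We claim that
\begin{equation}\label{tilt}
\E_\tau\bigl[e^{\sum_\Pi f};Z_I=z'_I\bigr]\le Ce^{C|\tau|}R_\bn\exp\bigl(me^\tau\mu(e^f-1)\bigr).
\end{equation}
Put $h_j:=\bigl(2+\log\min(n'(j),C_1e^{|\tau|})\bigr)/n'(j)$, with a large constant $C_1$, and $h:=\sum_jh_jy_j$. The left-hand side of \eqref{tilt} equals
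\begin{equation*}
\exp\bigl(me^\tau\mu(e^{f+h}-1)\bigr)\,\widetilde{\E}\bigl[e^{-\sum_jh_jY_j};Z_I=z'_I\bigr],
\end{equation*}
where $\widetilde{\E}$ refers to the intensity $me^{\tau+f+h}\mu$. For this intensity, the simple types of degree $j$ have mass at least $ce^{-|\tau|}n(j)$. By \eqref{QXi} and \eqref{poh}, the last expectation is at most $\prod_{j\in I}R(n'(j))\le CR_\bn$.

The $h_j$ are bounded, and $h_j\le1/64$ unless $n(j)\le C$. Apply Lemma \ref{L:dec} with $\theta_j=e^{h_j}$ for the latter $j$, and $\theta_j=1$ for the others. This gives $\mu(y_je^{f+h})\le Cr_j^2$. Hence
\begin{equation*}
me^\tau\mu(e^{f+h}-e^f)\le Cb\sum_jh_jr_j^2\le C(1+|\tau|),
\end{equation*}
which proves \eqref{tilt}.

For \eqref{up1}, take $f=t(1+\sum_{j\in I}\delta_j)$, where $t=-\eps\operatorname{sign}(\tau)\min(|\tau|,1)$ and $\eps$ is a small constant. On the event, $\sum_\Pi f=t(b+O(\sqrt b))$. The resulting exponent is
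\begin{equation*}
tb(e^\tau-1)+O(bt^2+|t|\sqrt b)\le C-cb\min(\tau^2,1).
\end{equation*}
This absorbs any factor $e^{C|\tau|}$ in our range of $\tau$.

For \eqref{up2}, condition on the pairs $(i,\delta)$ of all points. By Lemma \ref{L:vertex}, the conditional probability that $F_\Pi<c_0W$ is at most $\exp(c_0W-\sum_\Pi g_d/4)$. If $Z_I=z_I'$, then $W/2\le\sum_\Pi(g_d+2\nd)$. For $c_0\le1/32$, the conditional probability is therefore at most $\exp(-c_0W+\sum_\Pi f)$, where
\begin{equation*}
f:=8c_0\nd-\tfrac18\ind{\delta=\emptyset}.
\end{equation*}
By Lemma \ref{L:dec}, $\mu(e^f)\le1$ if $c_0$ is small. Now use \eqref{tilt} and $W\ge b$.
\end{proof}

We next consider the coordinates $Z_*$ and $Z_1$. Let $\cH$ be the $\sigma$-field generated by the triples $(i,\nu,\delta)$ of the points. Under both $\P_\tau$ and $Q$, the conditional law given $\cH$ is as follows.
\begin{quote}
Each of the $F_\Pi$ fixed children is the root of a non-path with probability $p:=\beta/(1+\beta)\le\frac23$, and otherwise of a path whose length is geometric with ratio $q$. The $M$ stalk lengths have the same geometric law. All these choices are independent.
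\end{quote}
The event $Z_*=-1$ means that exactly $M-1$ fixed children are roots of non-paths. In that case $Z_1$ is an $\cH$-measurable number plus the sum of $F_\Pi+1$ geometric variables.

A log-concave law on the integers with variance $v$ has point probabilities at most $Cv^{-1/2}$. For the binomial law we also use unimodality and Bernstein's inequality. With $\Upsilon:=(M-1-pF_\Pi)^2/(M+pF_\Pi)$, we get
\begin{equation}\label{anti}
\P_\tau\bigl(Z_*=-1,\ Z_1=n'(1)\mid\cH\bigr)\le
\begin{cases}
Ce^{-c\Upsilon}/(\sigma_*\sigma_1)&\text{if }F_\Pi\ge c_0W,\\
1/L&\text{always.}
\end{cases}
\end{equation}
Together with Lemma \ref{L:upper} and $\sigma_*\sigma_1\le CLW$, this yields
\begin{equation}\label{dom}
\P_\tau(Z=z')\le\frac{CR_\bn}{\sigma_*\sigma_1}e^{-cb\min(\tau^2,1)-|\tau|}.
\end{equation}

\subsection{Proof of the counting formula}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:shift}]
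Let $\vartheta:=\bar z^{\mathsf T}\Sigma^{-1}\bar z/m$. By \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation*}
1\ge\vartheta\ge\frac{b^2}{m^2\mu\bigl((\sum_{j\in I}z_j)^2\bigr)}\ge c.
\end{equation*}
By considering subsequences, we may assume that $\vartheta$ converges. Theorem \ref{T:LLT} shows that $\P_0(Z=z')$ is of order $R_\bn/(\sigma_*\sigma_1)$. It also shows that, given $Z=z'$, the variable $(M-m)/\sqrt m$ is asymptotically $\mathrm N(0,1-\vartheta)$. For $\tau=s/\sqrt m$ with $s$ fixed,
\begin{equation*}
\frac{\P_\tau(Z=z')}{\P_0(Z=z')}=e^{-s^2/2+o(1)}\E_0\bigl[e^{s(M-m)/\sqrt m}\mid Z=z'\bigr].
\end{equation*}
By \eqref{dom}, this is bounded for every $s$. The moment generating functions therefore converge, and the ratio is $e^{-\vartheta s^2/2}+o(1)$. Using \eqref{dom} again for the tails, we obtain
\begin{equation}\label{integral}
\int_{-\infty}^\infty\P_\tau(Z=z')\dd\tau\sim\sqrt{\frac{2\pi}{m\vartheta}}\,\P_0(Z=z')\ge\frac{cR_\bn}{\sqrt b\,\sigma_*\sigma_1}.
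\end{equation}
The result follows from \eqref{poisson} and \eqref{llt}.
\end{proof}

We record two consequences for the random tree. Let $J$ be the number of leaves fixed by the random automorphism.

\begin{lemma}\label{L:random}
Under $\P_{\bn'}$,
\begin{equation}\label{J}
\beta J=m+\Op(\sqrt b),\qquad\P_{\bn'}(J<c_0W/4)\le Ce^{-cW}.
\end{equation}
If $f=f_\kappa\in L^2(\mu)$ depends only on $(i,\nu,\delta)$, then, under $\P_\bn$,
\begin{equation}\label{additive}
\sum_\Pi f=m\mu(f)+\Op\bigl(\sqrt{m\mu(f^2)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poisson}, \eqref{up2}, \eqref{anti} and \eqref{integral}, every $\cE\in\cH$ satisfies
\begin{equation}\label{master}
\P_{\bn'}(\cE)\le\frac{C\sqrt b}{R_\bn}\int\E_\tau\bigl[e^{-c\Upsilon};\cE,\ Z_I=z'_I,\ F_\Pi\ge c_0W\bigr]\dd\tau+Ce^{-cW}.
\end{equation}
By \eqref{up1}, the range $|\tau|>s/\sqrt b$ contributes arbitrarily little if $s$ is large. In the remaining range, the Cauchy--Schwarz inequality, \eqref{QXi} and \eqref{up1} give
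\begin{equation*}
\P_\tau(\cE,Z_I=z'_I)^2\le C_s\P_0(\cE,Z_I=z_I')\P_{2\tau}(Z_I=z'_I)\le C_sR_\bn^2Q(\cE).
\end{equation*}
Hence $Q(\cE)\to0$ implies $\P_{\bn'}(\cE)\to0$. Lemma \ref{L:Q} now gives \eqref{additive}, and also $M=m+\Op(\sqrt b)$ under $\P_{\bn'}$.

We have $J=F_\Pi-(M-1)$, so $\beta J-(M-1)=(1+\beta)(pF_\Pi-M+1)$. This is $\Op(\sqrt b)$, since \eqref{master} and \eqref{up1} show that $\Upsilon=\Op(1)$. Finally, if $F_\Pi\ge c_0W$ and $J<c_0W/4$, then $M-1\ge\frac34F_\Pi$, and thus $\Upsilon\ge cW$. The second part of \eqref{J} follows from \eqref{master}.
\end{proof}

\begin{example}
Suppose that $\cD=\{2\}$. Then $x_2$, $u$ and $m/b$ are constants, and $\bar z^{\mathsf T}\Sigma^{-1}\bar z\det\Sigma=b^2mux_2$. Thus \eqref{main} becomes
\begin{equation*}
|\bbU_\bn|\sim\sqrt{\frac u{2\pi mx_2}}\,\frac{x_2^{-b}}b,
\end{equation*}
which is Otter's formula \cite{Otter} for binary trees.
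\end{example}

\begin{example}
At the other extreme, fix $r\ge1$, let $n(1)=0$, and take $b/r$ different degrees, all at least $b$ and each used $r$ times. Then $u\to1$ and $m\sim b$. Expanding \eqref{Psi} gives
\begin{equation*}
x_i=\frac r{eb}\exp\Bigl(-\frac r{2e^2b}+O(b^{-2})\Bigr),\qquad
\bar z^{\mathsf T}\Sigma^{-1}\bar z\det\Sigma\sim b^2r^{b/r}\exp(e^{-2}).
\end{equation*}
Hence
\begin{equation*}
|\bbU_\bn|\sim\frac{b^{b-1}}{(r!)^{b/r}}\exp\Bigl(\frac{r-1}{2e^2}\Bigr).
\end{equation*}
For $r=1$, the degrees act as labels, and Cayley's number $b^{b-1}$ is exact. In this example, the purely Gaussian saddle point formula is wrong by an exponential factor.
\end{example}

\section{The number of free trees with given degrees}\label{S:free}

Let $\bbF_\bn$ be the set of unlabelled unrooted trees that have $n(i)$ vertices with $i+1$ neighbours, for every $i\ge1$. They have $n(0)+1$ leaves. Let $\mathcal F_\bn$ be a uniformly random element of $\bbF_\bn$. For $T\in\bbU_\bn$, let $T^+\in\bbF_\bn$ be obtained by attaching a new leaf to the root and then forgetting the root.

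\begin{theorem}\label{T:free}
Let $\bn=\bn_\kappa$ be any degree statistics such that $b\to\infty$. Then
\begin{equation}\label{free}
|\bbF_\bn|\sim\frac\beta m|\bbU_\bn|,\qquad d_{\mathrm{TV}}(\cU_\bn^+,\mathcal F_\bn)\to0.
\end{equation}
\end{theorem}

\begin{proof}
Give each free tree a uniformly random automorphism, and let $J^+$ be its number of fixed leaves. Free trees with a marked leaf correspond bijectively to $\bbU_\bn$. Hence \eqref{burnside}, with $\Phi=1/J^+$, gives
\begin{equation}\label{freesplit}
|\bbF_\bn|=|\bbU_\bn|\,\E_\bn\frac1{J+1}+|\bbF_\bn|\,\P(J^+=0).
\end{equation}
By \eqref{J} and $m/\beta\le W$, the expectation is $(1+o(1))\beta/m$. By \eqref{poisson} and \eqref{integral}, the first term in \eqref{freesplit} is at least
\begin{equation}\label{freemain}
\frac{c\beta^2x^{-\bn}R_\bn}{b^{3/2}W}\ge\frac{c\,x^{-\bn}R_\bn}{b^{5/2}L^3}.
\end{equation}
We show that the second term is negligible in comparison.

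Suppose first that at least two branch vertices are fixed. Choose two of them that are joined by a path without other branch vertices, and cut the last edge of this path. We obtain an ordered pair of trees in $\bbU'$, in which the first branch vertex of the second tree has an empty stalk. Use \eqref{burnside} and \eqref{cycle} with $h=2$. The stalk lengths are exchangeable, so this case contributes at most
\begin{equation*}
2u^2x^{-\bn}\int\P_\tau\bigl(Z_\cD=\bar z_\cD,\ M\ge2,\ \text{all }\varphi=\emptyset,\ \text{a random point has }\ell=0\bigr)\dd\tau.
\end{equation*}
Condition on $\cH$. The condition on $\varphi$ has probability at most $(2/3)^{F_\Pi}$, and the condition $\ell=0$ has probability $1/L$. Another stalk shows that $Z_1=n(1)$ then has probability at most $1/L$. By Lemma \ref{L:upper}, the contribution is at most $C\beta^2x^{-\bn}R_\bn e^{-cW}$.

Suppose next that exactly one branch vertex is fixed, and that it has $i+1$ neighbours. The tree consists of this vertex, at most $i+1$ paths, and a decoration $\delta$ that contains all other branch vertices. The vertex and the paths have total weight at most $x_i/(q;q)_{i+1}\le ur_i$. If no branch vertex is fixed, then the tree consists of two copies of some $S\in\bbU'$ joined by a path, and we take $\delta=\{S,S\}$. By Lemma \ref{L:dec} with $\theta_j=r_j^{-1/2}L^{1/4}$, these two cases contribute at most
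\begin{equation*}
Cx^{-\bn}\sqrt b\,L^{2-b/4}e^{-b/16}\prod_{j\in I}r_j^{n(j)/2}\le Cx^{-\bn}\sqrt b\,L^{2-b/4}e^{-b/32}R_\bn.
\end{equation*}
Here we used that $R(n(j))\ge e^{-n(j)/32}$ unless $n(j)\le C$, in which case $r_j\le C/b$. All contributions are negligible compared with \eqref{freemain}, which proves the first part of \eqref{free}.

By \eqref{burnside}, the law of $\cU_\bn^+$ with its automorphism has density $J^+|\bbF_\bn|/|\bbU_\bn|$ with respect to the law of $\mathcal F_\bn$ with its automorphism. By \eqref{J}, this density tends to 1 in probability under the former law. This proves the second part.
\end{proof}

\section{Fringe trees of a given shape (depending on $\kappa$)}\label{S:fringe}

The \emph{fringe tree} at a vertex consists of that vertex and its descendants. Let $N_T(\cU_\bn)$ be the number of fringe trees of $\cU_\bn$ that are isomorphic to $T$. For a type $\alpha$, let $f_T(\alpha)$ be the number of such fringe trees in the members of $\nu$ and $\delta$. Define
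\begin{equation}
\lambda(T):=\frac m\beta x^T,\qquad\widehat\lambda(T):=\lambda(T)+m\mu(f_T).
\end{equation}

\begin{theorem}\label{T:fringe}
Suppose that $b\to\infty$ and $n(1)=O(b)$. Let $T=T_\kappa\in\bbU$ have $h=h_\kappa\ge1$ vertices that are not leaves.
\begin{enumerate}
\item[(i)] If $h\to\infty$ and $\lambda(T)\to\lambda\in(0,\infty)$, then $N_T(\cU_\bn)\dto\operatorname{Po}(\lambda)$.
\item[(ii)] If $h\to\infty$ and $\lambda(T)\to\infty$, then $\widehat\lambda(T)\sim\lambda(T)$ and
\begin{equation*}
\frac{N_T(\cU_\bn)-\widehat\lambda(T)}{\sqrt{\lambda(T)}}\dto\mathrm N(0,1).
\end{equation*}
\item[(iii)] If $\lambda(T)\to\infty$, with $h$ arbitrary, then $N_T(\cU_\bn)/\widehat\lambda(T)\to1$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{sizes} and Lemma \ref{L:x}, $L=O(1)$ and $\bar J:=m/\beta$ is of order $b$. By \eqref{crude}, Lemma \ref{L:x} and \eqref{sizes}, there is a constant $\rho<1$ such that $x_j\le\rho$ and $x_j\le Cn(j)/b$ for all $j\ge1$. Thus every degree $j\ge1$ that occurs in $T$ satisfies
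\begin{equation}\label{lam}
\lambda(T)\le Cn(j)\rho^h\le Cb\rho^h.
\end{equation}

Take a random automorphism, and let $N$ count the copies of $T$ whose root is fixed. Then $N_T(\cU_\bn)=N+\sum_\Pi f_T$. Let $r\ge1$ be an integer, with $r=O(\lambda(T)^{1/2})$ in (i) and (ii), and $r\le2$ in (iii). Define $n'(j):=n(j)-rn_T(j)$ for $j\ge1$. By \eqref{lam},
\begin{equation*}
\sum_{j\in\cD}\frac{\Delta_j}{\sqrt{n(j)}}\le\frac{Crh\rho^{h/2}}{\sqrt{\lambda(T)}}\to0.
\end{equation*}
Hence Condition \ref{Cond} holds, and Theorem \ref{T:shift} gives $|\bbU_{\bn'}|/|\bbU_\bn|\sim(x^T)^r$.

Different copies of $T$ are disjoint. Replacing $r$ marked copies by $r$ marked leaves is therefore a bijection between isomorphism classes of marked trees. By \eqref{burnside}, for any $s$,
\begin{equation}\label{factorial}
|\bbU_\bn|\,\E_\bn\bigl[(N)_r;J\le\bar J+s\bigr]
=|\bbU_{\bn'}|\,\E_{\bn'}\Bigl[(J)_r;J-r+\sum_{l=1}^rJ_l\le\bar J+s\Bigr].
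\end{equation}
Here the $J_l$ count the fixed leaves of independent random automorphisms of $T$. Their mean is the number of orbits of leaves in $T$, which is at most $h$, and $rh=o(\sqrt b)$.

Take $s=\sqrt b\,\rho^{-h/4}$ in (i) and (ii), and $s=b^{3/4}$ in (iii). Then $s/\sqrt b\to\infty$ and $r(s+r)=o(b)$. The last expectation in \eqref{factorial} is at most $(\bar J+s+r)^r$. By \eqref{J}, it is at least $(1-o(1))(\bar J-s-r)^r$. Consequently,
\begin{equation}\label{fm}
\E_\bn\bigl[(N)_r\mid J\le\bar J+s\bigr]\sim\lambda(T)^r,
\end{equation}
and the conditioning event has probability tending to 1.

In (i), the method of moments gives $N\dto\operatorname{Po}(\lambda)$. In (ii), we use the following case of the Gao--Wormald theorem \cite[Theorem 1]{GW}: if $\lambda_\kappa\to\infty$ and $\E(N)_r\sim\lambda_\kappa^r$ whenever $r=O(\lambda_\kappa^{1/2})$, then $(N-\lambda_\kappa)/\lambda_\kappa^{1/2}\dto\mathrm N(0,1)$. In (iii), Chebyshev's inequality gives $N/\lambda(T)\to1$ in probability.

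It remains to estimate $\sum_\Pi f_T$. Since $L=O(1)$, the proof of Lemma \ref{L:dec}, with all $\theta_j=1$, remains valid if we include the paths of positive length from $\nu$ in $\delta$. Then $f_T\le L\nd$. Marking a copy of $T$ in \eqref{spine} shows that the sum of $(\tilde x^S)^2$ over all $S$ containing such a copy is at most $C(\tilde x^T)^2$. Since $x^T\le e^{-\|T\|/4}$, we get
\begin{equation*}
m\mu(f_T)\le m\mu(f_T^2)\le Cm(x^T)^2e^{\|T\|/8}\le C\lambda(T)e^{-ch}.
\end{equation*}
All three claims now follow from \eqref{additive}.
\end{proof}

\begin{remark}
The assumptions on $\bn$ in Theorem \ref{T:fringe} hold in the setting of \cite{BHJ2}, where the degree frequencies converge to a law $(p_i)$, provided $p_0+p_1<1$. No moment condition is needed. The condition $h\to\infty$ replaces $|T|\to\infty$ because the leaves have weight 1 in $x^T$. We have not treated the fluctuations of $N_T(\cU_\bn)$ for fixed $T$.
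\end{remark}

\appendix

\section{A local limit theorem in unbounded dimension}\label{A:LLT}

We keep the notation of Section \ref{S:rooted}, and use its estimates up to \eqref{dom}. Recall that $\vartheta=\bar z^{\mathsf T}\Sigma^{-1}\bar z/m$.

\begin{theorem}\label{T:LLT}
Assume Condition \ref{Cond}. For every fixed real $t_\circ$,
\begin{equation}\label{llt}
\E_0\bigl[e^{\ii t_\circ(M-m)/\sqrt m};Z=z'\bigr]
=\frac{\prod_{j\in\cD}\sqrt{n(j)}\,R(n(j))}{\sqrt{2\pi\det\Sigma}}\Bigl(e^{-(1-\vartheta)t_\circ^2/2}+o(1)\Bigr).
\end{equation}
The fraction in \eqref{llt} is of order $R_\bn/(\sigma_*\sigma_1)$.
\end{theorem}

By considering subsequences, we may assume that $n(1)$ either is constant or tends to infinity. In the latter case, $qW\to\infty$ by \eqref{sizes}. Let $K:=\{*\}$ if $n(1)=0$, and $K:=\{*,1\}$ otherwise. The coordinates in $I$ will be handled by \eqref{QXi}, and those in $K$ by Fourier inversion.

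A single vertex may carry a positive part of the variance of $Z_K$. The first lemma shows that its contribution is then itself asymptotically normal.

\begin{lemma}\label{L:hub}
If $\beta g_i\to\infty$, then, under $\P^i$, every subsequential limit in distribution of
\begin{equation*}
\Bigl(\frac{k-\E^ik}{\sqrt{\beta g_i}},\ \frac{\xi-\E^i\xi}{L\sqrt{g_i}}\Bigr)
\end{equation*}
is normal, possibly degenerate.
\end{lemma}

\begin{proof}
By \eqref{ratio}, the logarithm of the ratio of consecutive probabilities of $k$ is $\psi(k)$, where $\psi(s):=\log(\beta g_{i-s}/(s+1))$ is decreasing. Its zero $k_0$ satisfies $k_0+1=\beta g_{i-k_0}$. Since $\beta\le2$, we have $i-k_0\ge i/3$. By concavity of $g$, $k_0$ is then of order $\beta g_i$.

The first two derivatives of $\log g_s$ are bounded in absolute value by $1/s$ and $1/s^2$. Thus $-\psi'(k_0)$ is of order $1/k_0$, and $\psi''(s)=O(k_0^{-2})$ for $|s-k_0|\le k_0/4$. It follows that, for $l=k_0+O(\sqrt{k_0})$, the probability $\P^i(k=l)$ is proportional to $\exp\bigl(\psi'(k_0)(l-k_0)^2/2+o(1)\bigr)$. Log-concavity controls the tails, so $k$ is asymptotically normal.

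Given $k$, the sum \eqref{xi} satisfies Lyapunov's condition on the scale $L\sqrt{g_i}$, by \eqref{geom}. Its conditional variance changes by $O(L^2)$ when $k$ changes by 1, so this variance is deterministic up to $\op(L^2g_i)$. The function $j\mapsto jq^j/(1-q^j)$ has derivative bounded by $\frac12$. The conditional mean is therefore an affine function of $k$, up to an error $O(1+(k-k_0)^2)=\Op(g_i)=\op(L\sqrt{g_i})$. The joint normality follows.
\end{proof}

\subsection{A change of coordinates}

Let $V$ be the matrix indexed by $I\cup K$ whose column $i\in I$ is $\mu_i'(z)$, and whose other columns are unit vectors. It is triangular with unit diagonal. For $i,j\in I$ with $i\ne j$, we have $0\le V_{ji}\le Cr_j^2\ind{i\prec j}$. Hence Gronwall's inequality gives, for every vector $v$,
\begin{equation}\label{Vinv}
|(V^{-1}v)_j-v_j|\le Cr_j^2\sum_{l\in I}|v_l|,\qquad j\in I.
\end{equation}
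By Lemma \ref{L:dec}, $\sum_{j\in I\setminus\{i\}}g_jV_{ji}\le C$. Thus $\sum_Ig_j|(V^{-1}v)_j|\le C\sum_Ig_j|v_j|$, and Lemma \ref{L:vertex} yields
\begin{equation}\label{VinvK}
|(V^{-1}v)_*-v_*|\le C\sum_{j\in I}g_j|v_j|,\qquad|(V^{-1}v)_1-v_1|\le CqL\sum_{j\in I}g_j|v_j|.
\end{equation}

For a type of degree $i$, let $\eta:=V^{-1}z-\ind{\text{simple}}\mathbf e_i$, where $\mathbf e_i$ is the unit vector. Add one more coordinate $\eta_\circ:=1-\sum_{j\in I}(V^{-1}z)_j$. Then $\mu_i'(\eta)=0$ for every $i$. Put
\begin{equation}
X:=\sum_\Pi\eta-m\mu(\eta).
\end{equation}
Let $\sigma_j:=\sqrt{m_j}$ for $j\in I$, and $\sigma_\circ:=\sqrt m$. A hat denotes coordinatewise division by $\sigma$. Define the quadratic form $\Gamma[t]:=m\mu(\langle t,\hat\eta\rangle^2)$.

By \eqref{Vinv} and \eqref{yj}, we have, for $j\in I$,
\begin{equation}\label{eta}
\begin{gathered}
\eta_j=y_j+O\bigl(r_j^2(1+\nd)\bigr),\qquad|\eta_\circ|+\sum_{l\in I}|\eta_l|\le C(1+\nd),\\
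\mu\bigl(|\eta_j|(1+\nd)^3\bigr)\le Cr_j^2.
\end{gathered}
\end{equation}
Also $\eta_K=(V^{-1}(z-\mu_i'(z)))_K$. Hence \eqref{VinvK} and \eqref{central} give, uniformly in $i$,
\begin{equation}\label{etaK}
\mu_i(|\hat\eta_K|^2)\le C\Bigl(\frac{g_i}W+\frac1b\Bigr),\qquad
\mu_i(|\hat\eta_K|^4)\le C\Bigl(\frac{g_i}W+\frac1b\Bigr)\Bigl(\frac{g_i}W+o(1)\Bigr).
\end{equation}
If $n(1)$ is constant, the second estimate is claimed only for the coordinate $*$. In particular, $\Gamma$ has bounded trace.

Let $\tilde\Delta:=V^{-1}(\bar z-z')$. By Condition \ref{Cond}, \eqref{Vinv} and \eqref{VinvK}, $\sum_{j\in I\cup K}|\tilde\Delta_j|/\sigma_j\to0$. The identity $V^{-1}(Z-\bar z)=X_{I\cup K}+\sum_j(M_j-m_j)\mathbf e_j$ has two consequences under $Q$. First, for $j\in I$,
\begin{equation}\label{YX}
n'(j)-Y_j=m_j-X_j-\tilde\Delta_j\qquad\text{if }Y_l\le n'(l)\text{ for all }l\prec j.
\end{equation}
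Secondly, on the event $\Xi>0$,
\begin{equation}\label{ZX}
(Z-z')_K=X_K+\tilde\Delta_K,\qquad M-m=X_\circ-\sum_{j\in I}\tilde\Delta_j.
\end{equation}

\subsection{The weight $\Xi$}

Choose $a\to\infty$ so slowly that $a\le\log b$, and that $\Delta_j=0$ whenever $n(j)\le a$. Let $I_0:=\{j\in I:n(j)\le a\}$ and $I_1:=I\setminus I_0$.

Call a type \emph{exceptional} if $\sum_{j\in I_0}\delta_j\ge3$, or if its degree $i$ lies in $I_0$ and $\delta_i>0$. Lemma \ref{L:dec}, used with $\theta_j=b^{1/4}$ on $I_0$ for the first case, gives
\begin{equation}\label{exc}
m\mu\bigl((1+\nd)^2;\text{exceptional}\bigr)\le Cb\sum_{j\in I_0}(b^{-1/4}r_j^2+r_j^3)\to0.
\end{equation}
Any other type has $y_j\le2$ for all $j\in I_0$, with equality for at most one $j$. If there is such a $j$, put $\varkappa:=1-1/n(j)$. For all remaining types, put $\varkappa:=1$. Then
\begin{equation}\label{kappa}
|\varkappa|\le1,\qquad\mu_i(|1-\varkappa|)\le C/b\quad\text{for all }i\in I.
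\end{equation}

\begin{lemma}\label{L:Xi}
With convergence in $L^1(Q)$,
\begin{equation*}
\Xi-\prod_\Pi\varkappa\cdot\prod_{j\in I_1}\sqrt{\frac{n(j)}{m_j}}\,e^{-\hat X_j^2/2}\to0.
\end{equation*}
\end{lemma}

\begin{proof}
Both terms are bounded, so convergence in probability suffices. Under $Q$, the points form a subfamily of the non-simple Poisson points together with $n(i)$ independent points with law $\mu'_i$ for each $i$. By \eqref{exc} and $\sum_{I_0}(br_j^2)^2\to0$, the following holds with probability tending to 1: no point is exceptional, and no $j\in I_0$ has $y_j>0$ at two points.

The factor of $\Xi$ for $j\in I_0$ is
\begin{equation*}
\frac{(n(j))_{Y_j}}{n(j)^{Y_j}}\exp\bigl(O(n(j)r_j^2+r_jY_j)\bigr),
\end{equation*}
and $\E_QY_j\le Cbr_j^2$. The product of these factors is therefore $(1+\op(1))\prod_\Pi\varkappa$. We may assume that it is nonzero, so that $Y_j\le n'(j)$ on $I_0$.

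By \eqref{Qvar} and \eqref{eta}, $\E_QX_j^2+\E_Q|X_j|\le Cbr_j^2$. Thus $\sum_I\hat X_j^2=\Op(1)$. Since $m_j\ge ca$ on $I_1$, with probability tending to 1 the numbers $v_j:=X_j+\tilde\Delta_j$ satisfy $|v_j|\le m_j/2$ for all $j\in I_1$. By induction, the identity in \eqref{YX} then holds for all $j\in I_1$. By Stirling's formula, the logarithm of the factor of $\Xi$ for $j\in I_1$ is
\begin{equation*}
\frac12\log\frac{n(j)}{m_j}-\frac{v_j^2}{2m_j}+\frac{v_j}{2m_j}+O\Bigl(\frac{n(j)-m_j+|v_j|+|v_j|^3}{m_j^2}\Bigr).
\end{equation*}
The error terms sum to $\Op(a^{-1/2})$, and the terms $\tilde\Delta_j$ are negligible. Finally, \eqref{Qvar} and \eqref{eta} give
\begin{equation*}
\E_Q\Bigl(\sum_{j\in I_1}\frac{X_j}{m_j}\Bigr)^2\le\frac{Cm}a\sum_{j\in I_1}\frac{\mu(|\eta_j|(1+\nd))}{m_j}\le\frac Ca.\qedhere
\end{equation*}
\end{proof}

\subsection{The characteristic function under $Q$}

The proof of the next lemma uses an exponential martingale, in the spirit of McLeish \cite{McLeish}.

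\begin{lemma}\label{L:chf}
Let $\varkappa$ be any complex function that satisfies \eqref{kappa}. Let $t=t_\kappa$ be vectors with $t_K$ and $t_\circ$ bounded, and with $t_1=0$ if $n(1)$ is constant. Suppose that $m\mu(\langle t_I,\hat\eta_I\rangle^2)=O(1)$ and $m\mu(\langle t_I,\hat\eta_I\rangle^4)\to0$. Then
\begin{equation*}
\E_Q\Bigl[e^{\ii\langle t,\hat X\rangle}\prod_\Pi\varkappa\Bigr]=\exp\bigl(m\mu(\varkappa-1)-\tfrac12\Gamma[t]\bigr)+o(1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta:=\langle t,\hat\eta\rangle$ and $\Theta:=\varkappa e^{\ii\zeta}$. Fix a small $\eps>0$, and call the degree $i$ \emph{large} if $g_i\ge\eps W$. By \eqref{eta} and \eqref{etaK}, both $m\mu(\zeta^2)$ and $m\mu(\zeta^4)$ are bounded. The degrees that are not large contribute at most $C\eps+o(1)$ to $m\mu(\zeta^4)$. We have
\begin{equation*}
|\Theta-\varkappa-\ii\zeta+\zeta^2/2|\le|\zeta|^3+|1-\varkappa||\zeta|.
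\end{equation*}
By H\"older's inequality, the $m\mu$-integral of the right-hand side over these degrees is at most $C\eps^{1/4}+o(1)$.

For these degrees, $\mu_i'(\Theta)-1=O(\sqrt\eps)+o(1)$ uniformly, and $\sum_im_i|\mu_i'(\Theta)-1|\le C$. Replacing $\mu'_i(\Theta)-1$ by $\Lambda_i:=\log\mu_i'(\Theta)$ thus changes $\sum_im_i(\mu_i'(\Theta)-1)$ by $O(\sqrt\eps)+o(1)$.

The large degrees have $\sum_in(i)\le1/\eps$. The non-simple types with large degrees therefore have $m\mu$-measure $o(1)$, and are negligible. If $i$ is large, then $\beta g_i\ge\eps m\to\infty$ and $L\to\infty$. So, under $\mu_i'$, we have $\delta=\emptyset$ with probability tending to 1, by Lemma \ref{L:dec}, and $\zeta=\langle t_K,\hat\eta_K\rangle+\op(1)$. Lemma \ref{L:hub} and the bounded fourth moment give $\Lambda_i=-\mu_i'(\zeta^2)/2+o(1)$.

Letting $\eps\to0$, we conclude that $\sum_in(i)|\Lambda_i|=O(1)$ and
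\begin{equation}\label{expsum}
\sum_{i\in I}m_i\Lambda_i+m\mu(\Theta-1-\ii\zeta;\text{not simple})=m\mu(\varkappa-1)-\tfrac12\Gamma[t]+o(1).
\end{equation}
Integrating out the steps in the construction of $Q$ in reverse order gives exactly
\begin{equation*}
\E_Q\Bigl[e^{-\sum_iM_i\Lambda_i}\prod_\Pi\Theta\Bigr]=\exp\bigl(m\mu(\Theta-1;\text{not simple})\bigr).
\end{equation*}
The sum $\sum_iM_i\Lambda_i$ is bounded. It equals $\sum_im_i\Lambda_i+\op(1)$, because $\E_Q|M_i-m_i|=o(n(i))$ uniformly, by Lemma \ref{L:Q}. Since $\mu(\zeta)=\mu(\zeta;\text{not simple})$, the result follows from \eqref{expsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LLT}]
Assume first that $n(1)=0$ or $n(1)\to\infty$.

\emph{Step 1: the pointwise limit.}
Let $\omega=(\omega_j)_{j\in I}$ be a standard normal vector, and let $\omega^0$ and $\omega^1$ be its parts on $I_0$ and $I_1$. Then $\exp(-\frac12\sum_{I_1}\hat X_j^2)=\E_\omega e^{\ii\langle\omega^1,\hat X\rangle}$. By \eqref{eta},
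\begin{equation*}
\E_\omega m\mu(\langle\omega^1,\hat\eta\rangle^2)\le C,\qquad
\E_\omega m\mu(\langle\omega^1,\hat\eta\rangle^4)=3m\mu(|\hat\eta_{I_1}|^4)\le C/a.
\end{equation*}
Let $t$ be a fixed vector supported on $K\cup\{\circ\}$. Lemmas \ref{L:Xi} and \ref{L:chf} give
\begin{equation}\label{step1}
\E_Q\bigl[\Xi e^{\ii\langle t,\hat X\rangle}\bigr]
=e^{m\mu(\varkappa-1)}\prod_{j\in I_1}\sqrt{\frac{n(j)}{m_j}}\;\E_\omega e^{-\Gamma[t+\omega^1]/2}+o(1).
\end{equation}

The factor $e^{m\mu(\varkappa-1)}$ comes from the rare degrees. We show that it agrees with the Gaussian value. Let $\Gamma_0$ be the restriction of $\Gamma$ to $I_0$. For $v$ supported on $I_0$, the Cauchy--Schwarz inequality and \eqref{eta} give $\Gamma[v]\le C\sum_jr_jv_j^2\le C|v|^2a/b$. Hence
\begin{equation*}
\Gamma[t+\omega^1+\omega^0]=\Gamma[t+\omega^1]+\operatorname{tr}\Gamma_0+\op(1).
\end{equation*}
By \eqref{yj}, \eqref{eta} and \eqref{exc},
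\begin{equation*}
\operatorname{tr}\Gamma_0-\sum_{j\in I_0}\log\frac{n(j)}{m_j}
=\sum_{j\in I_0}\frac{m\mu(y_j^2-y_j)}{n(j)}+o(1)=2m\mu(1-\varkappa)+o(1).
\end{equation*}
Thus \eqref{step1} becomes
\begin{equation}\label{pointwise}
\E_Q\bigl[\Xi e^{\ii\langle t,\hat X\rangle}\bigr]=\prod_{j\in I}\sqrt{\frac{n(j)}{m_j}}\;\E_\omega e^{-\Gamma[t+\omega]/2}+o(1).
\end{equation}

\emph{Step 2: domination.}
Let $\mathcal G:=\{F_\Pi\ge c_0W,\ M\ge2\}\in\cH$. On the event $M=1$, we have $\P_0\le e\P_{-1}$. Lemma \ref{L:upper} and \eqref{anti} therefore show that $\E_Q[\Xi;\mathcal G^{\mathsf c}]\to0$ and $\P_0(Z=z',\mathcal G^{\mathsf c})=o(R_\bn/(\sigma_*\sigma_1))$.

Given $\cH$, the contributions to $Z_K$ of a stalk and of a fixed child have the characteristic functions
\begin{equation*}
\chi_0(s):=\frac{1-q}{1-qe^{\ii s_1}},\qquad\chi(s):=\frac{\beta e^{\ii s_*}+\chi_0(s)}{1+\beta}.
\end{equation*}
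Here $|\chi_0|^{-2}=1+2qL^2(1-\cos s_1)$ and $|1-\chi_0|^2=q(1-|\chi_0|^2)$. Hence
\begin{equation}\label{chi}
\begin{split}
(1+\beta)^2(1-|\chi|^2)&=(1+\beta)(1-|\chi_0|^2)+\beta|e^{\ii s_*}-\chi_0|^2\\
&\ge1-|\chi_0|^2+\tfrac12\beta|1-e^{\ii s_*}|^2.
\end{split}
\end{equation}
Let $s_j=t_j/\sigma_j\in[-\pi,\pi]$ for $j\in K$. On $\mathcal G$, the conditional characteristic function of $Z_K$ is then bounded by
\begin{equation}\label{chibound}
|\chi|^{c_0W}|\chi_0|^2\le\frac{Ce^{-ct_*^2}}{1+t_1^2}.
\end{equation}
Letting $s\to0$ in \eqref{chi} gives a lower bound for the conditional covariance of $z_K$ given $(i,\nu,\delta)$. Since $m\mu(F)\ge cW$, it follows that $\Gamma[t]\ge c|t_K|^2$ for all vectors $t$.

\emph{Step 3: inversion.}
Apply \eqref{QXi} to the left-hand side of \eqref{llt}, restrict to $\mathcal G$, and use Fourier inversion for the event $Z_K=z'_K$. Both $\Xi$ and $M$ are $\cH$-measurable. By \eqref{ZX}, \eqref{pointwise}, \eqref{chibound} and dominated convergence, we obtain
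\begin{equation}\label{inverted}
\frac{\prod_{j\in I}\sqrt{n(j)}\,R(n(j))}{(2\pi)^{|K|}\prod_{j\in I\cup K}\sigma_j}
\Bigl(\int_{\bbR^K}\E_\omega e^{-\Gamma[t+\omega]/2}\dd t_K+o(1)\Bigr).
\end{equation}
For $t_\circ=0$, the integral is of order 1, since $\Gamma[t]\ge c|t_K|^2$ and $\Gamma$ has bounded trace.

Since $\mu_i'(\eta)=0$, the form $|t_I|^2+\Gamma[t]$ is the covariance under $\P_0$ of the vector
\begin{equation*}
\Bigl(V^{-1}Z,\ M-\sum_{j\in I}(V^{-1}Z)_j\Bigr)
\end{equation*}
divided coordinatewise by $\sigma$. Now $\det V=1$ and $\operatorname{Cov}Z=\Sigma$, and the residual variance of $M$ after linear regression on $Z$ is $m(1-\vartheta)$. The Gaussian integral in \eqref{inverted} is therefore
\begin{equation*}
(2\pi)^{|K|/2}(\det\Sigma)^{-1/2}e^{-(1-\vartheta)t_\circ^2/2}\prod_{j\in I\cup K}\sigma_j.
\end{equation*}
This proves the theorem when $n(1)=0$. It also proves it when $n(1)\to\infty$, since then $\sqrt{n(1)}\,R(n(1))\to(2\pi)^{-1/2}$.

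\emph{Step 4: constant $n(1)\ge1$.}
By \eqref{sizes}, $q=O(1/b)$ and $\sigma_1$ is of order 1. In the inversion we keep the variable $s_1\in[-\pi,\pi]$ unscaled. We apply Lemma \ref{L:chf} with $t_1=0$ and with $\varkappa e^{\ii s_1z_1}$ in place of $\varkappa$, which is allowed since $\mu_i(z_1)\le Cq$. By \eqref{xi} and Lemma \ref{L:dec}, $\mu(z_1^2;z_1\ge2)=O(q^2)$, and $\xi>0$ has probability $O(q)$ given $(i,\delta)$. Thus
\begin{equation*}
m\mu(\varkappa e^{\ii s_1z_1}-1)=m\mu(\varkappa-1)+n(1)(e^{\ii s_1}-1)+o(1).
\end{equation*}
The integral over $s_1$ therefore factors out, and gives $R(n(1))$.

On the Gaussian side, $\eta_1=z_1+O(q(1+\nd))$, so $m\mu(\eta_1^2)\to n(1)$. For $\zeta$ as in the proof of Lemma \ref{L:chf},
\begin{equation*}
m\mu(|\eta_1\zeta|)\le\bigl(m\mu(|\eta_1|^{4/3})\bigr)^{3/4}\bigl(m\mu(\zeta^4)\bigr)^{1/4}\to0,
\end{equation*}
since no degree is now large. So this coordinate factors out of the Gaussian integral too, where it gives $(2\pi n(1))^{-1/2}$. Consequently, \eqref{inverted} holds with the extra factor $\sqrt{2\pi n(1)}\,R(n(1))$, and \eqref{llt} follows.
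\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A. Barvinok \& J. A. Hartigan.
Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes.
\emph{Adv. Appl. Math.} \textbf{45} (2010), 252--289.

\bibitem{BHJ1} G. Berzunza Ojeda, C. Holmgren \& S. Janson.
Fringe trees for random trees with given vertex degrees.
\texttt{arXiv}:2312.04243.

\bibitem{BHJ2} G. Berzunza Ojeda, C. Holmgren \& S. Janson.
Large fringe trees for random trees with given vertex degrees.
\texttt{arXiv}:2604.06012.

\bibitem{CD} X. S. Cai \& L. Devroye.
A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{14} (2017), 579--611.

\bibitem{Cayley} A. Cayley.
On the analytical forms called trees, with application to the theory of chemical combinations.
\emph{Rep. Brit. Assoc. Adv. Sci.} \textbf{45} (1875), 257--305.

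\bibitem{Drmota} M. Drmota.
\emph{Random Trees}. Springer, Vienna, 2009.

\bibitem{DG} M. Drmota \& B. Gittenberger.
The distribution of nodes of given degree in random trees.
\emph{J. Graph Theory} \textbf{31} (1999), 227--253.

\bibitem{GW} Z. Gao \& N. C. Wormald.
Asymptotic normality determined by high moments, and submap counts of random maps.
\emph{Probab. Theory Related Fields} \textbf{130} (2004), 368--376.

\bibitem{GJW} B. Gittenberger, E. Y. Jin \& M. Wallner.
On the shape of random P\'olya structures.
\emph{Discrete Math.} \textbf{341} (2018), 896--911.

\bibitem{HP} F. Harary \& G. Prins.
The number of homeomorphically irreducible trees, and other species.
\emph{Acta Math.} \textbf{101} (1959), 141--162.

\bibitem{Joyal} A. Joyal.
Une th\'eorie combinatoire des s\'eries formelles.
\emph{Adv. Math.} \textbf{42} (1981), 1--82.

\bibitem{KV} I. Kortchemski \& L. Vetter.
Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping.
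\texttt{arXiv}:2607.22291.

\bibitem{McLeish} D. L. McLeish.
Dependent central limit theorems and invariance principles.
\emph{Ann. Probab.} \textbf{2} (1974), 620--628.

\bibitem{Otter} R. Otter.
The number of trees.
\emph{Ann. of Math. (2)} \textbf{49} (1948), 583--599.

\bibitem{PS} K. Panagiotou \& B. Stufler.
Scaling limits of random P\'olya trees.
\emph{Probab. Theory Related Fields} \textbf{170} (2018), 801--820.

\bibitem{Pitman} J. Pitman.
\emph{Combinatorial Stochastic Processes}.
Lecture Notes in Math. 1875, Springer, Berlin, 2006.

\bibitem{Polya} G. P\'olya.
Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen.
\emph{Acta Math.} \textbf{68} (1937), 145--254.

\bibitem{RS} R. W. Robinson \& A. J. Schwenk.
The distribution of degrees in a large random tree.
\emph{Discrete Math.} \textbf{12} (1975), 359--372.

\bibitem{Stufler} B. Stufler.
Probabilistic enumeration and equivalence of nonisomorphic trees.
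\emph{Discrete Math. Theor. Comput. Sci.} \textbf{27} (2025), no. 3, \#18.

\end{thebibliography}

\end{document}
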